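\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MGC}{\textsc{Minimum Graph Coloring}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Quadratic encodings of graph coloring and partitioning with far fewer qubits than edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give exact quadratic unconstrained binary optimization (QUBO) encodings of graph partitioning problems with label-count minimization. One-hot and quadratized logarithmic encodings need $\Omega(n^2)$ qubits on dense $n$-vertex graphs with many labels. For minimum graph coloring, we use $O(n^{3/2}\log^2 n)$ qubits on every graph, with integer coefficients of size $O(n)$. The couplers are found by solving at most $n^2$ QUBOs on $n$ qubits, or classically in time $2^{\sqrt n}n^{O(1)}$. We prove that the exponent $3/2$ is optimal among encodings that retain all optimal colorings and depend on the graph only through pairwise exclusions. For general partitioning problems with arbitrary real edge costs and $m\ge n$ edges, we give a randomized polynomial-time construction with $n^{1/3}m^{2/3}$ qubits, up to logarithmic factors, for any number of labels. Both encodings count labels exactly, which the recently proposed lexicographic penalty does not.
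\end{abstract}

\section{Introduction}

A combinatorial optimization problem must be written as a Hamiltonian before a quantum optimizer can address it. Quantum annealers require that Hamiltonian to be quadratic, so the size of the smallest available QUBO model limits which instances they can hold.

Here, we study problems that assign one of $k$ interchangeable labels to each vertex of a graph with $n$ vertices and $m$ edges. The cost depends on which edges join equal labels and on how many labels are used. \MGC{} is the central example, and cut and community detection objectives have the same form.

Two approaches are standard. One-hot encoding spends $k$ qubits per vertex \cite{lucas}. Logarithmic encoding spends only $L=\lceil\log k\rceil$ \cite{tabi}, but gives a higher-order (HUBO) model. Zaborniak \textit{et al.}\ \cite{zaborniak} add a lexicographic penalty to this model in order to minimize the label count, and report $nL+m(2L-2)$ qubits after reducing it to a QUBO. One therefore pays either for every vertex--label pair or for every edge. We know of no published exact QUBO for these problems whose size is polynomially below both $nk$ and $m$.

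We keep the logarithmic label register and replace both the label-count penalty and the order reduction. Our auxiliary qubits hold a short certificate for the cost of a labeling, and the graph is stored in the couplers that check it. Our results, summarized in Table~\ref{tab}, are:
\begin{enumerate}
\item[(i)] An exact QUBO for \MGC{} on $O(n^{3/2}\log^2n)$ qubits, after preprocessing by $n$-qubit QUBO solves or in subexponential classical time (Theorem~\ref{thm:color});
\item[(ii)] A lower bound of $\Omega(n^{3/2}/\log n)$ qubits for a class of encodings containing both this QUBO and the one-hot model (Theorem~\ref{thm:lower}); and
\item[(iii)] An exact QUBO for the whole problem class, built in polynomial time, whose size per vertex grows only as the $2/3$ power of the average degree, up to logarithmic factors (Theorem~\ref{thm:general}).
\end{enumerate}

\begin{table*}[t]
\centering
\caption{Logical qubits in quadratic models, where $d=\max(1,m/n)$.}
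\label{tab}
\begin{tabular}{llll}
\toprule
Encoding & Qubits & $m=\Theta(n^2)$, $k=\Theta(n)$ & Construction\\
\midrule
One-hot, domain-wall \cite{lucas,chancellor,zaborniak} & $\Theta(nk)$ & $\Theta(n^2)$ & polynomial\\
Logarithmic, quadratized \cite{zaborniak} & $\Theta(nd\log k)$ & $\Theta(n^2\log n)$ & polynomial\\
Theorem~\ref{thm:general} (all costs) & $O(nd^{2/3}\log n+nd^{1/3}\log^3n)$ & $O(n^{5/3}\log n)$ & randomized polynomial\\
Theorem~\ref{thm:color} (coloring) & $O(n^{3/2}\log^2n)$ & $O(n^{3/2}\log^2n)$ & randomized, with preprocessing\\
\bottomrule
\end{tabular}
\end{table*}

\section{Background}

This section reviews (i) existing encodings, (ii) the techniques we borrow, and (iii) the problem class. Throughout, $n\ge4$, $2\le k\le n$, $[k]=\{0,\dots,k-1\}$, and logarithms are binary.

\subsection{Existing Encodings}

\paragraph{Unary Encodings} One-hot and domain-wall encodings use $k$ and $k-1$ qubits per vertex \cite{lucas,chancellor}. Berwald \textit{et al.}\ \cite{berwald} argue, by counting parameters, that the latter cannot be improved for arbitrary pairwise interactions. An equality interaction has too few parameters for that argument to apply.

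\paragraph{Logarithmic Encodings} With binary labels, an equality test has degree $2L$ \cite{tabi}. Reducing each test separately \cite{rosenberg,zaborniak} introduces auxiliary qubits for every edge. To favor few labels, Ref.~\cite{zaborniak} weights the label bits lexicographically, while Turro and Dragoni \cite{turro} penalize the sum of the labels.

\paragraph{Circuit Encodings} Friedl \textit{et al.}\ \cite{friedl} turn sorting networks into QUBOs that represent permutations with $O(n\log^2n)$ variables. They identify the verification of graph edges as a limitation of their framework. We also use sorting networks, and edge verification is the cost that our constructions address.

\subsection{Techniques from Other Settings}

\paragraph{Table Lookups} Addressing a table by row and column gives square-root savings in quadratization \cite{anthony} and in quantum circuits \cite{low}. Batch codes \cite{ishai} distribute a table over buckets so that many entries can be read together. Lemma~\ref{lem:selector} combines these two known ideas.

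\paragraph{Greedy Covers} Larsen and Williams \cite{larsen} preprocess a Boolean matrix by greedily listing all-zero rectangles; see also \cite{ckl} and recent work on CNF encodings \cite{krapivin}. Lemma~\ref{lem:cover} adapts their idea to independent sets. We apply it at every scale, which keeps the product of table size and lookup count at $O(n^3)$.

\paragraph{Containers and Hashing} Our lower bound uses the graph container method of Kleitman and Winston \cite{kw} and Sapozhenko (see \cite{samotij}). Section~\ref{sec:general} uses universal hashing \cite{cw} to write equality as a low-rank term plus a sparse correction, as in work on probabilistic rank \cite{aw}.

\subsection{Graph Partitioning with Label Counts}

Let $G=(V,E)$ be a simple graph with $m\ge1$ edges. Let $\kappa(\ell)$ be the number of distinct values of a labeling $\ell:V\to[k]$. Following Ref.~\cite{zaborniak}, the objective is
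\begin{align}
f(\ell)=\sum_{uv\in E}\big(&\alpha_{uv}\one[\ell_u=\ell_v]\nonumber\\
&+\beta_{uv}\one[\ell_u\ne\ell_v]\big)+\lambda\kappa(\ell),\label{eq:f}
\end{align}
with real $\alpha_{uv},\beta_{uv},\lambda$. The register $\mathbf x$ stores each $\ell_v$ as bits $\mathbf x_v=(x_{v,1},\dots,x_{v,L})$, least significant first. \MGC{} minimizes $\kappa$ over proper labelings, and its optimum is the chromatic number $\chi(G)$.

The ground states in Ref.~\cite{zaborniak} are the proper labelings that lexicographically minimize $(\sum_vx_{v,L},\dots,\sum_vx_{v,1})$. These need not minimize $\kappa$, so we will compute $\kappa$ directly.

\begin{proposition}[Linear Label Penalties Are Not Exact]
There is a graph with $\chi(G)=3$ on which, for $k\ge4$, every proper labeling that minimizes the lexicographic penalty, or the sum of the labels, uses at least four labels.
\end{proposition}

\begin{proof}
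Join two vertices $a,b$, and attach three triangles to each, using twelve new vertices. This graph has $\chi=3$. Label $a,b$ by $2,3$, and the other two vertices of each triangle by $0,1$. This labeling shows that a lexicographic minimizer uses only labels in $[4]$ and gives labels from $\{2,3\}$ to at most two vertices. Those vertices must meet all six triangles, so they are $a$ and $b$, and all four labels occur. The same labeling has sum $11$. With labels $0,1,2$, a center and its triangles contribute $9$, $7$ or $5$ according to the label of the center. Hence every $3$-coloring has sum at least $12$.
\end{proof}

\section{Formulating \MGC{} using Nearly $n^{3/2}$ Qubits}

We treat coloring first and the general objective in Section~\ref{sec:general}. A coloring has at most $n/s$ classes with more than $s$ vertices, and one-hot encoding checks these with $O(n^2/s)$ qubits. The smaller classes contain up to $ns/2$ pairs, all of which must be certified as non-edges. We show that $q$ lookups in a table of size $T$ cost about $\sqrt{Tq}$ qubits. We then arrange the non-edges into tables with $Tq=O(n^3)$, whatever the value of $s$.

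\subsection{Circuits and Exclusions as Quadratic Penalties}\label{sec:circuits}

A \emph{verifier} is a circuit of AND and NOT gates whose inputs are $\mathbf x$ and some freely chosen \emph{guess} bits. Each input and each gate output is a \emph{wire} and receives one qubit. The \emph{size} of the circuit is its number of wires. For an assignment $\mathbf z$ to the wires, let
\begin{align}
P(\mathbf z)={}&\sum_{\text{gates }c=a\wedge b}(ab-2ac-2bc+3c)\nonumber\\
&+\sum_{\text{gates }c=\neg a}(a+c-1)^2+(1-z_{\rm out}).
\end{align}
The first summand is Rosenberg's penalty \cite{rosenberg}. Every summand is a nonnegative integer, and $P=0$ exactly on accepting computations. Inserting double negations bounds the fan-out at a constant-factor cost in size. The nonconstant coefficients of $P$ are then $O(1)$.

An \emph{exclusion} is a pair of wires that must not both equal $1$. A set $\Gamma$ of exclusions has the penalty
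\begin{equation}
X_\Gamma(\mathbf z)=\sum_{\{a,b\}\in\Gamma}z_az_b .
\end{equation}
We call $\mathbf z$ \emph{valid} if $P+X_\Gamma=0$.

We use four standard subcircuits. Below, a list has $K\le n^{O(1)}$ records of $O(\log n)$ bits, each flagged as active or idle.
\begin{enumerate}
\item[(i)] \textbf{Decoding.} A $j$-bit index is converted into $2^j$ indicator wires with $O(2^j)$ gates.
\item[(ii)] \textbf{Sorting.} Batcher's network \cite{batcher} sorts with $O(K\log^2K)$ comparators, hence $O(K\log^3n)$ gates. Comparing neighbors then tests whether the active records are distinct.
\item[(iii)] \textbf{Containment.} At the same cost, we test whether every active record of a demand list is an active record of a supply list. Sort the two lists together by content, with idle records last and supply before demand in ties. Check that each active demand directly follows a record with the same content.
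\item[(iv)] \textbf{Counting labels.} Sort the vertices by label. Let wire $c_p$ indicate that position $p$ starts a new label. Then $\sum_{p=1}^nc_p=\kappa(\ell)$.
\end{enumerate}

\subsection{Storing a Table in the Couplers}

\begin{lemma}[Selector]\label{lem:selector}
Let $1\le T,q\le n^3$ and $b=O(\log n)$. From $(n,T,q,b)$ alone, one can sample in polynomial time a circuit of size $O((\sqrt{Tq}+q)\log n)$ with $2q$ \emph{slots}. Depending on the guess bits, each slot is idle or shows a $b$-bit word. For any set $W$ of at most $T$ words, one can compute in polynomial time a set $\Gamma_W$ of $O((T+q)\log^2n)$ exclusions such that:
\begin{enumerate}
\item[\textnormal{(i)}] In a computation obeying $\Gamma_W$, every word shown is in $W$.
\item[\textnormal{(ii)}] For any $\omega:W\to\mathbb R$, there is an explicit quadratic polynomial $S_\omega$ that equals, in every such computation, the sum of $\omega$ over the words in the non-idle slots. It has $O(T\log n)$ terms, whose coefficients are values of $\omega$.
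\item[\textnormal{(iii)}] With probability at least $1-n^{-2}$, the circuit has the following property. For every $W$ and every $W'\subseteq W$ with $|W'|\le q$, some computation obeying $\Gamma_W$ shows each word of $W'$ once and nothing else.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\lceil\log(4Tqn^2)\rceil$. Each address in $[T]$ picks $D$ slots independently and uniformly. Let $B_\sigma$ be the set of addresses that pick slot $\sigma$, so that $\sum_\sigma|B_\sigma|\le TD$.

\step{Circuit.} Let $R_\sigma$ be the least power of two that is at least $\max(1,\sqrt{|B_\sigma|/b})$. Let $C_\sigma$ be the least power of two that is at least $bR_\sigma$. Place the addresses of $B_\sigma$ in distinct cells of an $R_\sigma\times C_\sigma$ grid. The slot guesses an activity bit $e$, a row, a column, and the word $w$ that it shows if $e=1$. It computes
\begin{gather*}
\rho_i=e\wedge\one[\text{row}=i],\qquad \gamma_j=\one[\text{column}=j],\\
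\rho_{i,t,\epsilon}=\rho_i\wedge\one[w_t=\epsilon]\quad(1\le t\le b,\ \epsilon\in\{0,1\}).
\end{gather*}
This takes $O(bR_\sigma)=O(\sqrt{b|B_\sigma|}+b)$ wires. By the Cauchy--Schwarz inequality, all slots together take $O(\sqrt{bqTD}+bq)$ wires, as claimed.

\step{Exclusions.} Give the words of $W$ distinct addresses. If cell $(i,j)$ holds no word, exclude $\{\rho_i,\gamma_j\}$. If it holds the word $w^*$, exclude $\{\rho_{i,t,1-w^*_t},\gamma_j\}$ for every $t$. There are at most $b\sum_\sigma R_\sigma C_\sigma=O(bTD+b^2q)$ exclusions.

\step{Properties (i) and (ii).} An idle slot has all $\rho$ wires equal to zero and violates nothing. A non-idle slot has exactly one cell with $\rho_i\gamma_j=1$. It obeys the exclusions exactly when that cell holds the word $w$. This proves (i). For (ii), sum $\omega(w^*)\rho_i\gamma_j$ over all slots and all cells that hold a word $w^*$.

\step{Property (iii).} It suffices that every set of at most $q$ addresses can be matched to distinct slots among their picks. If this fails, Hall's theorem gives $j\le q$ addresses whose picks all lie in some set of $j$ slots. The probability of this is at most
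\[
\sum_{j=1}^qT^j(2q)^j\Big(\frac{j}{2q}\Big)^{Dj}\le\sum_{j\ge1}(2Tq\,2^{-D})^j\le n^{-2}.\qedhere
\]
\end{proof}

\subsection{Covering the Non-Edges at Every Scale}

A table of all non-edges would have $T\approx n^2$ and $q\approx ns$. We store memberships in independent sets instead. Two vertices are non-adjacent if they belong to the same stored set. For $s\ge2$, put $J=\lceil\log s\rceil$ and
\begin{equation}\label{eq:Tq}
T_j=\lceil 2n^2/2^j\rceil,\qquad q_j=2^jn\qquad(0\le j\le J).
\end{equation}

\begin{lemma}[Multiscale Cover]\label{lem:cover}
For every graph $G$, there are fewer than $n^2$ independent sets $I_1,I_2,\dots$ and tables $W_0,\dots,W_J$ of words $(v,i)$ with $v\in I_i$, such that:
\begin{enumerate}
\item[\textnormal{(i)}] $|W_j|\le T_j$ for every $j$.
\item[\textnormal{(ii)}] Let $\mathcal S$ be any family of disjoint independent sets of size at most $s$. There are $W'_j\subseteq W_j$ with $|W'_j|\le q_j$ such that any distinct $u,v$ in a common member of $\mathcal S$ satisfy $(u,i),(v,i)\in\bigcup_jW_j'$ for some $i$.
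\end{enumerate}
The tables can be computed in time $n^{s+O(1)}$, or in polynomial time with at most $n^2$ exact solutions of $n$-variable QUBOs.
\end{lemma}

\begin{proof}
Maintain a set $U$ of uncovered pairs, initially all non-edges. Write $U(S)$ for the number of pairs of $U$ inside $S$. Run stages $j=J,J-1,\dots,0$. A step of stage $j$ finds an independent set $I$ with
\begin{equation}\label{eq:greedy}
U(I)>2^{j-2}|I|.
\end{equation}
It gives $I$ an index $i$ not used in any earlier step, adds $(v,i)$ to $W_j$ for all $v\in I$, and deletes the pairs inside $I$ from $U$. The stage may end once no independent set of size at most $s$ satisfies \eqref{eq:greedy}. Each step shrinks $U$, so there are at most $\binom n2$ steps. An uncovered non-edge satisfies \eqref{eq:greedy} for $j=0$, so $U$ is empty at the end.

\step{(i) Table sizes.} Stage $j$ deletes more than $2^{j-2}$ pairs per word that it stores. Hence $|W_j|\le\binom n2/2^{j-2}\le T_j$.

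\step{(ii) Lookup counts.} At the start of stage $j$, every independent set $S$ with $|S|\le s$ satisfies
\begin{equation}\label{eq:invariant}
U(S)\le2^{j-1}|S|.
\end{equation}
For $j=J$, this follows from $U(S)\le|S|(s-1)/2$. For $j<J$, it is the stopping condition of stage $j+1$. The members of $\mathcal S$ are disjoint, so stage $j$ deletes at most $2^{j-1}n$ pairs lying inside them. For each such pair $uv$, put $(u,i)$ and $(v,i)$ in $W'_j$, where $I_i$ is the set that deleted it. Then $|W_j'|\le q_j$, and every pair is accounted for in some stage.

\step{Computation.} Trying all sets of size at most $s$ gives the classical bound. Alternatively, minimize
\[
2^j\sum_{v}y_v-4\sum_{uv\in U}y_uy_v+4n\sum_{uv\in E}y_uy_v
\]
over $\mathbf y\in\{0,1\}^V$. Deselecting an endpoint of a selected edge lowers this value, so every minimizer is an independent set. An independent set $I$ has value $4(2^{j-2}|I|-U(I))$. A negative minimum therefore supplies a step, and a nonnegative minimum ends the stage. This takes at most $\binom n2+J+1\le n^2$ solves, since we may assume $s\le n$.
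\end{proof}

\subsection{\MGC{} QUBO Encoding}

Set $s=\max(2,\lceil\sqrt n/\log n\rceil)$. The verifier performs four steps, none of which depends on $G$.
\begin{enumerate}
\item Check that $\ell_v<k$ for every $v$. Guess a \emph{tag} $g_v$ of $\lceil\log(n/s+1)\rceil$ bits for each vertex, and decode it into wires $y_{v,h}=\one[g_v=h]$.
\item Sort the records $(\ell_v,v,g_v)$ by label and compute the counting wires $c_p$. Check that neighboring records with equal labels have equal tags. Call a color class \emph{light} if its tag is $0$. Check that no two records at distance $s$ belong to the same light class.
\item Run one selector with parameters $(T_j,q_j)$ for each $0\le j\le J$.
\item For each pair of sorted positions at distance less than $s$, guess an index $i$. If the vertices $u,v$ in those positions belong to the same light class, activate the demands $(u,i)$ and $(v,i)$. Check that every active demand is shown by some selector.
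\end{enumerate}
The graph enters only through the exclusions
\[
\Gamma(G)=\bigcup_{j=0}^J\Gamma_{W_j}\cup\big\{\{y_{u,h},y_{v,h}\}:uv\in E,\ h\ne0\big\},
\]
where the tables $W_j$ come from Lemma~\ref{lem:cover}. The Hamiltonian is
\begin{equation}\label{eq:H}
H_{\rm MGC}=\sum_{p=1}^nc_p+(n+1)\big(P+X_{\Gamma(G)}\big).
\end{equation}

\subsection{Exactness and Qubit Count}

\begin{theorem}[Exact QUBO for \MGC]\label{thm:color}
$H_{\rm MGC}$ is quadratic and acts on $O(n^{3/2}\log^2n)$ qubits. Its nonconstant coefficients are integers of size $O(n)$. It can be built in time $2^{\sqrt n}n^{O(1)}$, or in polynomial time with at most $n^2$ exact solutions of $n$-variable QUBOs. It satisfies:
\begin{enumerate}
\item[\textnormal{(i)}] \textbf{Soundness.} In every state of energy at most $n$, the register $\mathbf x$ holds a proper labeling $\ell:V\to[k]$, and the energy is $\kappa(\ell)$.
\item[\textnormal{(ii)}] \textbf{Completeness.} With probability at least $1-1/n$ over the selectors, simultaneously for all $G$, every proper labeling $\ell:V\to[k]$ extends to a state of energy $\kappa(\ell)$.
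\end{enumerate}
In the event of \textnormal{(ii)}, if $k\ge\chi(G)$, the ground energy is $\chi(G)$ and the ground states hold exactly the optimal colorings.
\end{theorem}

\begin{proof}
\textbf{(i) Soundness.} An invalid state has energy at least $n+1$. A valid state has energy $\kappa(\ell)$, and we show that its labeling is proper. Suppose that $u\ne v$ and $\ell_u=\ell_v$. By Step~2, the two vertices have a common tag $h$. If $h\ne0$, then $y_{u,h}=y_{v,h}=1$, so $uv\notin E$. If $h=0$, their class occupies at most $s$ consecutive positions. Step~4 then demands $(u,i)$ and $(v,i)$ for some $i$. By Lemma~\ref{lem:selector}(i), both words belong to the tables. Hence $u,v\in I_i$, and again $uv\notin E$.

\step{(ii) Completeness.} All selectors have the property in Lemma~\ref{lem:selector}(iii), except with probability $(J+1)n^{-2}\le1/n$. Let $\ell$ be proper. Fewer than $n/s$ of its classes have more than $s$ vertices. Give these distinct nonzero tags, and give all others tag $0$. No tag exclusion is violated. Apply Lemma~\ref{lem:cover}(ii) to the light classes, and let selector $j$ show $W'_j$. In Step~4, guess the indices supplied by that lemma. The resulting state is valid.

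\step{Resources.} Step~1 has size $O(n^2/s+n\log n)$, and Step~2 has size $O(n\log^3n)$. By \eqref{eq:Tq}, $T_jq_j=O(n^3)$ and $\sum_jq_j=O(ns)$. Step~3 therefore has size $O(n^{3/2}\log^2n+ns\log n)$. Step~4 is a containment test on $O(ns)$ records. The total is
\begin{equation}\label{eq:size}
O\big(n^2/s+n^{3/2}\log^2n+ns\log^3n\big),
\end{equation}
which is $O(n^{3/2}\log^2n)$. The coefficient bound follows from \eqref{eq:H} and Section~\ref{sec:circuits}. The construction bounds follow from Lemma~\ref{lem:cover} and $n^s\le2^{\sqrt n}n^2$.
\end{proof}

Soundness uses only that the stored sets are independent, which is easy to check. An imperfect solver in the preprocessing therefore cannot make an improper coloring appear valid. The preprocessing can also be shortened at a cost in qubits.

\begin{corollary}[Preprocessing Time versus Qubits]
For any integer $2\le\tau\le\sqrt n/\log^{3/2}n$, a QUBO with properties \textnormal{(i)} and \textnormal{(ii)} on $O(n^{5/3}\tau^{-1/3}\log^2n)$ qubits can be built in classical time $n^{\tau+O(1)}$.
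\end{corollary}

\begin{proof}
Run the procedure of Lemma~\ref{lem:cover} with size bound $\tau$, so that $J=\lceil\log\tau\rceil$. Build the verifier with $s=\lceil(n\tau)^{1/3}\rceil$. For an independent set $S$ with $\tau<|S|\le s$, averaging \eqref{eq:invariant} over its $\tau$-subsets gives
\[
U(S)\le2^{j-1}|S|\,\frac{|S|-1}{\tau-1}\le2^{j-1}|S|\,\frac{2s}{\tau}.
\]
Thus Lemma~\ref{lem:cover}(ii) holds once each $q_j$ is multiplied by $\lceil2s/\tau\rceil$. We still have $\sum_jq_j=O(ns)$, and the middle term of \eqref{eq:size} grows by a factor $O(\sqrt{s/\tau})$. All three terms are within the stated bound.
\end{proof}

\subsection{Two-Qubit Gate Count}

The selectors contribute $O(\sum_j(T_j+q_j)\log^2n)=O(n^2\log^2n)$ quadratic terms to \eqref{eq:H}. The tags contribute $O(mn/s)$, and $P$ contributes $O(1)$ per qubit. Each term costs two CNOT gates in a phase layer of the quantum approximate optimization algorithm. A layer therefore takes
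\[
O\big(n^2\log^2n+m\sqrt n\log n\big)
\]
CNOT gates. For $m=\Theta(n^2)$ and $k=\Theta(n)$, this is $O(n^{5/2}\log n)$. The counts in Ref.~\cite{zaborniak} are then $\Theta(n^3)$ for the one-hot QUBO and $\Theta(n^3\log n)$ for the logarithmic HUBO.

\subsection{Optimality of the Exponent}

If one optimal coloring were enough and preprocessing were unlimited, an encoding could simply store the answer. We therefore consider encodings that retain all optimal colorings.

\begin{definition}[Exclusion Encoding]\label{def:exclusion}
An $N$-qubit \emph{exclusion encoding} for $n$-vertex graphs fixes a function $H_0:\{0,1\}^N\to\mathbb R$ and a map that decodes states into partitions of $V$. To each graph $G$ it assigns a set $\Gamma(G)$ of pairs of distinct literals $z_a$ or $\neg z_a$. A state is \emph{admissible} if it makes no pair in $\Gamma(G)$ jointly true. The admissible states that minimize $H_0$ must decode onto exactly the set of optimal colorings of $G$, viewed as partitions.
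\end{definition}

These minimizers are the ground states when the exclusions carry a large penalty. The definition restricts neither the degree of $H_0$ nor the time needed to compute $\Gamma(G)$. With $k=n$, it includes the one-hot model, whose exclusions are its adjacency terms. It also includes \eqref{eq:H} for any choice of selectors satisfying Theorem~\ref{thm:color}(ii).

\begin{theorem}[Qubit Lower Bound]\label{thm:lower}
Every exclusion encoding of \MGC{} has $N=\Omega(n^{3/2}/\log n)$.
\end{theorem}

\begin{proof}
We show that a smaller encoding would describe a constant fraction of a random graph with too few bits. Let $\nu=\lfloor n/2\rfloor$ be large, and assume $N\le\nu^{3/2}$, since otherwise we are done.

\step{Instances.} Let $B$ be a uniformly random subset of the edges of $K_{\nu,\nu}$. Let $G_B$ be the complement of $B$ in $K_{2\nu}$. If $n$ is odd, add a vertex adjacent to all others. When $B$ has a perfect matching, the optimal colorings of $G_B$ correspond exactly to the perfect matchings of $B$. Their number $\mu(B)$ has mean $\nu!/2^\nu$ and is at most $\nu!$. Call $B$ \emph{rich} if $\mu(B)\ge\nu!/2^{\nu+1}$. It follows that
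\begin{equation}\label{eq:rich}
\Pr[B\text{ is rich}]\ge2^{-\nu-1}.
\end{equation}

\step{Containers.} Fix a rich $B$, and regard $\Gamma=\Gamma(G_B)$ as a graph on the $2N$ literals. Put $\varphi=\lfloor\nu/\log(2N+1)\rfloor=\Omega(\nu/\log\nu)$. The true literals of an admissible state form an independent set $Z$ of $\Gamma$.

Start with $F=\emptyset$, and let $Y$ always denote the set of literals with no neighbor in $F$. While some literal of $Z$ has more than $2N/\varphi$ neighbors in $Y$, add it to $F$. Each addition removes more than $2N/\varphi$ literals from $Y$, so the process ends with $|F|\le\varphi$. Let $C$ consist of the literals in $Y$ with at most $2N/\varphi$ neighbors in $Y$.

Since $Z$ is independent and contains $F$, we have $Z\subseteq Y$. The stopping rule then gives $Z\subseteq C$. The induced graph $\Gamma[C]$ has at most $2N^2/\varphi$ edges. For our fixed $\Gamma$, the set $C$ is determined by $F$, so at most $(2N+1)^\varphi\le2^\nu$ sets $C$ arise. One of them therefore contains the true literals of minimizers for at least $\nu!/2^{2\nu+1}$ different matchings. Fix this $C$.

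\step{A short description.} Let $\eta$ be the least admissible value of $H_0$, and call $(\eta,C,\Gamma[C])$ the \emph{description}. The description alone determines the set of states with $H_0=\eta$ whose true literals form an independent subset of $\Gamma[C]$. It thus determines the set $B'$ of vertex pairs that share a class in the decoding of some such state.

All these states are admissible minimizers, so $B'\subseteq B$. By the choice of $C$,
\[
\Big(\frac{\nu}{8e}\Big)^\nu\le\frac{\nu!}{2^{2\nu+1}}\le\mu(B')\le\Big(\frac{|B'|}{\nu}\Big)^\nu .
\]
The last step bounds $\mu(B')$ by the product of the degrees on one side and applies the AM--GM inequality. Hence $|B'|\ge\nu^2/22$.

\step{Counting.} Since $H_0$ takes at most $2^N$ values, the number of possible descriptions, over all $B$, is at most
\[
2^N\cdot2^{2N}\cdot(4N^2)^{2N^2/\varphi}=2^{\,3N+O(N^2\log^2\nu/\nu)}.
\]
A fixed description with $|B'|\ge\nu^2/22$ satisfies $B'\subseteq B$ with probability at most $2^{-\nu^2/22}$. Every rich $B$ has such a description. A union bound and \eqref{eq:rich} give
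\[
\nu^2/22-\nu-1\le3N+O(N^2\log^2\nu/\nu).
\]
As $N\le\nu^{3/2}$, this forces $N=\Omega(\nu^{3/2}/\log\nu)$.
\end{proof}

\section{Extension to General Graph Partitioning Problems}\label{sec:general}

In \eqref{eq:f}, a class may contain many edges, with costs of either sign, so independent sets no longer help. We instead hash the labels into a few buckets, charge for equal buckets by one-hot encoding, and refund the edges that were charged wrongly. This needs only polynomial time.

\subsection{Hashed-Label QUBO Encoding}

Let $d=\max(1,m/n)$. Let $r$ be the least power of two with $r\ge d^{2/3}$, and let $q=\lceil m/r\rceil$. A binary matrix $M$ with $\log r$ rows and $L$ columns assigns the bucket $g_v=M\mathbf x_v$ over $\mathbb F_2$ to each vertex. An edge $uv$ is a \emph{collision} if $g_u=g_v$ and $\ell_u\ne\ell_v$. The verifier performs the following steps.
\begin{enumerate}
\item Check that $\ell_v<k$ for every $v$, and compute the counting wires $c_p$.
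\item Guess $M$. Compute the buckets $g_v$, the wires $y_{v,h}=\one[g_v=h]$, and the wires $y_{v,h,t,\epsilon}=y_{v,h}\wedge\one[x_{v,t}=\epsilon]$.
\item Run a selector with parameters $(m,q)$, and check that the words shown are distinct. Its table contains one word $(u,v)$ for each edge, and $\Gamma_E$ denotes its exclusions.
\item For each non-idle slot $\sigma$, showing $(u,v)$, guess the labels and buckets of $u$ and $v$. Confirm them by a containment test against the $n$ records $(v',\ell_{v'},g_{v'})$. Check that $g_u=g_v$ and $\ell_u\ne\ell_v$. Compute $\delta_{\sigma,t}=x_{u,t}\oplus x_{v,t}$, with $\delta_{\sigma,t}=0$ in idle slots.
\end{enumerate}
Put $\omega_{uv}=\alpha_{uv}-\beta_{uv}$, take $S_\omega$ from Lemma~\ref{lem:selector}, and define
\begin{align*}
H_{\rm cost}={}&\sum_{uv\in E}\Big(\beta_{uv}+\omega_{uv}\sum_hy_{u,h}y_{v,h}\Big)\\
&-S_\omega+\lambda\sum_pc_p .
\end{align*}
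A state could lower $H_{\rm cost}$ by omitting a collision with $\omega_{uv}<0$. To detect omissions, we add
\[
H_{\rm miss}=\sum_{uv\in E}\sum_{h,t,\epsilon}y_{u,h,t,\epsilon}\,y_{v,h,t,1-\epsilon}-\sum_{\sigma,t}\delta_{\sigma,t}.
\]
The full Hamiltonian is
\begin{equation}
H_{\rm GP}=H_{\rm cost}+A_1H_{\rm miss}+A_2\big(P+X_{\Gamma_E}\big).
\end{equation}

\subsection{Sufficient Penalties and Qubit Count}

Let $\Phi$ be the sum of the absolute values of the coefficients of $H_{\rm cost}$ as written, before like terms are collected. Then $|H_{\rm cost}|\le\Phi$ on all states, and $|f|\le\Phi$ on all labelings. Moreover, $\Phi$ is at most $n^{O(1)}$ times the largest absolute value of an input cost.

\begin{theorem}[Exact QUBO for General Graph Partitioning]\label{thm:general}
Let $A_1=2\Phi+1$ and $A_2=(2qL+1)A_1$. Then $H_{\rm GP}$ is quadratic, can be built in randomized polynomial time, and acts on
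\[
O\big(nd^{2/3}\log n+nd^{1/3}\log^3n\big)
\]
qubits. It satisfies:
\begin{enumerate}
\item[\textnormal{(i)}] \textbf{Soundness.} In every state of energy at most $\Phi$, the register $\mathbf x$ holds a labeling $\ell:V\to[k]$, and the energy is $f(\ell)$.
\item[\textnormal{(ii)}] \textbf{Completeness.} With probability at least $1-n^{-2}$, every labeling $\ell:V\to[k]$ extends to a state of energy $f(\ell)$.
\end{enumerate}
In the event of \textnormal{(ii)}, the ground states hold exactly the minimizers of $f$.
\end{theorem}

\begin{proof}
\textbf{(i) Soundness.} Every state has $H_{\rm miss}\ge-2qL$. An invalid state therefore has energy at least $-\Phi-2qLA_1+A_2=\Phi+1$.

In a valid state, the selector shows distinct collisions. The first sum in $H_{\rm miss}$ adds the Hamming distances between $\mathbf x_u$ and $\mathbf x_v$ over all edges with $g_u=g_v$. Edges with equal labels contribute zero, and each collision contributes at least one. The second sum removes the contributions of the collisions shown. If a collision is omitted, then $H_{\rm miss}\ge1$ and the energy is at least $-\Phi+A_1=\Phi+1$. Otherwise $H_{\rm miss}=0$, and $S_\omega$ cancels exactly the charges for collisions. The energy is then
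\[
\sum_{uv\in E}\big(\beta_{uv}+\omega_{uv}\one[\ell_u=\ell_v]\big)+\lambda\kappa(\ell)=f(\ell).
\]

\step{(ii) Completeness.} Assume the property in Lemma~\ref{lem:selector}(iii), and fix $\ell$. For uniform $M$ and $\ell_u\ne\ell_v$, the vector $M(\mathbf x_u\oplus\mathbf x_v)$ is uniform. The expected number of collisions is thus at most $m/r$, and some $M$ has at most $q$. Guess this $M$, show each of its collisions once, and guess the true labels and buckets. The state is valid, omits nothing, and has energy $f(\ell)$.

\step{Resources.} We have $r=O(d^{2/3})$ and $q=O(nd^{1/3})$. Step~2 has size $O(nrL)$. The selector has size $O((\sqrt{mq}+q)\log n)=O(nd^{2/3}\log n)$. The remaining operations are sorts and local checks on $O(n+q)$ records, of total size $O((n+q)\log^3n)$.
\end{proof}

Taking $\alpha_{uv}=n$, $\beta_{uv}=0$, $\lambda=1$ and $k\ge\chi(G)$ gives \MGC. For $m\ge n$, the smaller of our two encodings of that problem has $\min(n^{1/3}m^{2/3},n^{3/2})$ qubits, up to logarithmic factors.

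\section{Discussion and Conclusions}

We have shown that an exact quadratic model of graph partitioning needs neither a qubit per edge nor a qubit per vertex--label pair.

\paragraph{Theoretical Contributions} For \MGC, the worst-case qubit count falls from $\Theta(n^2)$ for one-hot encoding, and $\Theta(n^2\log n)$ for the quadratized logarithmic encoding, to $O(n^{3/2}\log^2n)$. This is within a factor $O(\log^3n)$ of the best possible exclusion encoding. The coefficients are $O(n)$, whereas the lexicographic construction uses penalties of order $(n+1)^L$. The ground energy is the chromatic number itself.

\paragraph{Generality} Theorem~\ref{thm:general} covers every objective of the form \eqref{eq:f}, and its qubit count does not depend on the precision of the costs. It saves a factor $d^{1/3}$, up to logarithms, over edge-by-edge quadratization. It also improves on one-hot encoding once $k$ exceeds $d^{2/3}$ by a polylogarithmic factor.

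\paragraph{Limitations and Future Work} The results are asymptotic, and we report no experiments. Sorting networks add large overheads, and we have not analyzed minor embedding or spectral gaps. Our bounds on the number of couplers exceed those of edge-by-edge quadratization, and hardware that accepts higher-order terms can use fewer qubits. Completeness can fail with small probability over choices made before the edges are seen, although soundness never fails. Two questions remain open. The first is whether the exponent $3/2$ can be reached in classical polynomial time. The second is whether Theorem~\ref{thm:lower} extends beyond Definition~\ref{def:exclusion}, to QUBOs in which every coefficient may depend on the graph.

\end{document}
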